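\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\OOO}{\mathscr O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Qbar}{\overline{\mathbb Q}_7}
\newcommand{\Fbar}{\overline{\mathbb F}_7}
\newcommand{\XG}{X_{\mathrm{Gal}}}
\newcommand{\tv}{\mathbf v}
\DeclareMathOperator{\SL}{SL}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[An octic with $90$ singularities of type $A_2$]{An octic with $90$
singularities of type $A_2$ on a Hilbert modular threefold of discriminant $49$}
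\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Gunnells found an octic in $\PP^3$ with $84$ singular points of
type $A_2$ as a divisor on a Hilbert modular threefold for the cubic field of
discriminant $49$. We prove that the same linear system contains an octic
whose singular locus consists of exactly $90$ points, all of type $A_2$. The
construction is $7$-adic.
\end{abstract}

\maketitle

\section{Introduction}

Write $\OOO$ for the ring of integers of the cubic field of discriminant $49$,
and $p$ for its ramified prime. Let $X$ be the minimal compactification of
$\Gamma(p)\backslash\HH^3$, where $\Gamma(p)$ is the kernel of
$\SL_2(\OOO)\to\SL_2(\OOO/p)$, and let $\XG$ be the quotient of $X$ by the
Galois group. Borisov and Gunnells \cite{BG} proved that $\XG$ is a
hypersurface of degree $8$ in $\PP(1,1,1,1,2)$. They also proved that the
Eisenstein series of weight $2$ and level $1$ cuts out on it an octic surface
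with $84$ singular points of type $A_2$. Here we study the octics cut out by
other forms of weight $2$, and we find one, $W$, with the following properties.

\begin{enumerate}
\item The surface $W$ has six singularities of type $A_2$ at smooth points of
$\XG$ (Proposition \ref{six}).
\item Its remaining singular points lie on the image of the diagonal of
$\HH^3$, and it meets this curve transversally (Propositions \ref{ondiag} and
\ref{transversal}).
\item Consequently \emph{$W\subset\PP^3(\CC)$ is an octic with exactly $90$
singular points, all of type $A_2$} (Theorem \ref{main}).
\end{enumerate}

Let $\mu_{A_2}(d)$ be the largest number of $A_2$ singularities, or ordinary
cusps, on a normal surface of degree $d$ in $\PP^3(\CC)$. For octics, the
general construction of Labs \cite{labs} gives $70$. The bound $84$ of
\cite{BG} is, to our knowledge, the best one obtained since; see the recent
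accounts in \cite{bonnafe,escudero}. Together with Miyaoka's upper bound
\cite{miyaoka}, Theorem \ref{main} gives
\[
90\le \mu_{A_2}(8)\le 98 .
\]

The equation of $\XG$, and the observation that its diagonal curve produces
$A_2$ singularities on a section, come from \cite{BG}. Imposing a further orbit
of cusps on a symmetric family is the strategy behind Labs's sextic with $35$
cusps \cite{labs35}. Hensel lifting was used by Borisov and Rito \cite{BR} to
pass from a quintic with $18$ cusps over a finite field to one in
characteristic zero. Our situation differs from theirs in that the reduction is
very degenerate. We work at the prime $7$, close to a surface invariant under
the seventh roots of unity. One of its reductions has three points of type
$A_6$, and to first order the conditions for each of them to split into two
points of type $A_2$ are linear. Apart from the results quoted from \cite{BG},
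the proof uses no machine computation.

The paper is arranged as follows. Section \ref{s:threefold} recalls the
equation of $\XG$ and fixes coordinates, and section \ref{s:diagonal} describes
the diagonal curve. The surface $W$ and its six new singular points are
constructed in section \ref{s:six}. The rest of the paper determines the other
singularities. Section \ref{s:reductions} contains the calculations in
characteristic $7$, section \ref{s:location} locates the singular points
$7$-adically, and section \ref{s:local} analyzes them. We count them in section
\ref{s:octic}.

\section{The symmetric Hilbert modular threefold}\label{s:threefold}

Let $F_0,F_1,F_2,F_4$ and $E_2$ be the Eisenstein series of parallel weights
$1$ and $2$ of \cite[Definition 5.2]{BG}. We put
\[
(w,x,y,z)=(F_0,F_1,F_2,F_4),\qquad E=\tfrac67E_2+F_0^2 .
\]
With $\sum$ denoting the sum over cyclic permutations of $(x,y,z)$, let
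\begin{gather*}
S_1=\textstyle\sum x,\qquad S_2=\sum xy,\qquad m=xyz,\\
\textstyle I_4=\sum x^3z,\qquad I_5=\sum x^3y^2,\qquad I_6=\sum x^5y,\qquad
I_7=\sum x^7 .
\end{gather*}
In these variables the polynomial $P_8$ of \cite{BG} becomes
\begin{equation}\label{eq:P}
\begin{aligned}
P={}&E^4-4w^2E^3-3E^2(6wm+I_4)\\
&+E(56w^3m+16w^2I_4+10wI_5+15m^2+I_6)\\
&-56w^3I_5+4w^2(I_6+2m^2)-2w(I_7+4mI_4)+2I_4^2-9mI_5 .
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Proposition 6.7 and Theorem 7.6]{BG}}]\label{BG}
The forms $w,x,y,z,E$ identify $\XG$ with the hypersurface $P=0$ in
$\PP(1,1,1,1,2)$.
\end{theorem}

For any quadratic form $Q(w,x,y,z)$, the divisor $E=Q$ on $\XG$ is therefore
the octic $P(w,x,y,z,Q)=0$ in $\PP^3$.

The upper triangular matrices act on $\XG$ through a group $B$ of order $21$
that fixes $w$ and $E$. It is generated by the group $C_3$ of cyclic
permutations of $(x,y,z)$ and by the group $\boldsymbol\mu_7$ of maps
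$(x,y,z)\mapsto(\zeta x,\zeta^2y,\zeta^4z)$, $\zeta^7=1$. Where $m\ne0$, the
functions
\[
\alpha=x^2/y,\qquad\beta=y^2/z,\qquad\gamma=z^2/x
\]
replace $x,y,z$ as coordinates on the quotient by $\boldsymbol\mu_7$, which we
call simply \emph{the quotient}. We have $m=\alpha\beta\gamma$ and
$(I_4,I_5,I_6,I_7)=m\cdot(a,b,c,e)$, where
\[
\textstyle a=\sum\alpha,\qquad b=\sum\alpha\beta,\qquad c=\sum\alpha^2\beta,\qquad
e=\sum\alpha^3\beta .
\]
Put $T=x^7=\alpha^4\beta^2\gamma$ and $D=x\partial_x+2y\partial_y+4z\partial_z$.
We will use the vector fields
\begin{align*}
\theta_0&=\alpha\partial_\alpha+\beta\partial_\beta+\gamma\partial_\gamma
=x\partial_x+y\partial_y+z\partial_z,\\
\theta_1&=\alpha\partial_\alpha+4\beta\partial_\beta+2\gamma\partial_\gamma
=2x\partial_x+3y\partial_y+2z\partial_z,\\
\theta_2&=\gamma\partial_\gamma=\tfrac17D .
\end{align*}
The last one multiplies every $\boldsymbol\mu_7$-invariant monomial by an
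integer, so it acts on invariant polynomials in characteristic $7$ as well.
Finally, let $u=\alpha+4\beta+2\gamma$ and $v=\alpha+2\beta+4\gamma$. Then
$a,u,v$ are linear coordinates over $\ZZ_7$, and \emph{modulo $7$} one has
\begin{equation}\label{eq:fourier}
\begin{gathered}
b=5a^2+2uv,\qquad m=3auv-a^3-u^3-v^3,\qquad c+2m=2a^3-u^3-auv,\\
2e+ma=4a^4+av^3-au^3+4a^2uv-u^2v^2,\\
\theta_1a=u,\qquad\theta_1u=v,\qquad\theta_1v=a .
\end{gathered}
\end{equation}

Throughout, we fix an isomorphism of fields $\CC\simeq\Qbar$. We write
$|\cdot|$ for the $7$-adic absolute value, $\mm$ for the maximal ideal of the
valuation ring, and $\equiv$ for congruence modulo $\mm$ unless another modulus
is named. A power series is \emph{integral} if its coefficients lie in the ring
of integers of a finite extension of $\QQ_7$.

The vector fields $7\alpha\partial_\alpha$, $7\beta\partial_\beta$,
$7\gamma\partial_\gamma$ are integer combinations of $x\partial_x$,
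$y\partial_y$, $z\partial_z$, congruent to $4D$, $2D$, $D$. Hence, if $g(x,y,z)$
is an integral polynomial, then at a point with $|x|=|y|=|z|=1$ the covector
$d(7g)$ is an integral combination of $d\alpha,d\beta,d\gamma$, and
\begin{equation}\label{eq:d7g}
d(7g)\equiv (Dg)\,d\log T .
\end{equation}

\section{The diagonal curve}\label{s:diagonal}

Let $\Delta\subset\XG$ be the image of the diagonal of $\HH^3$.

\begin{lemma}\label{diag}
The map $\Gamma(7)\backslash\HH\to\Delta$ is an isomorphism. Near each point of
$\Delta$ the threefold $\XG$ is the product of $\Delta$ and a surface
singularity of type $A_2$.
\end{lemma}

\begin{proof}
The group $\Gamma(p)$ acts freely on $\HH^3$ \cite[\S3]{BG}. If $g\in\Gamma(p)$
takes one point of the diagonal to another, then its Galois conjugates have the
same effect on that point. So they equal $g$, and $g\in\Gamma(7)$. This proves
injectivity. Near $\Delta$, the threefold is locally the quotient of $\HH^3$ by
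the cyclic permutation of the factors, and the remaining claims follow.
\end{proof}

Thus $\Delta/B=\Gamma_0(7)\backslash\HH$. The function
$k=\frac17(\eta(\tau)/\eta(7\tau))^4$ identifies this curve with $\CC^\times$.

\begin{lemma}\label{formulas}
On $\Delta$ we have
\[
\frac E{w^2}=\frac{28(3k^3+18k^2+28k+14)}{(k^2+7k+7)^2},\qquad
\frac m{w^3}=\frac{56(15k^4+84k^3+168k^2+147k+49)}{(k^2+7k+7)^3}.
\]
The cusps of $\Gamma(7)$ map to $(1:0:0:0:0)$ and to the $B$-orbit of
$(1:2:2:2:8)$.
\end{lemma}

\begin{proof}
By \cite[Remark 5.7, Propositions 6.4 and 6.5]{BG}, on the diagonal we have
$E_2=-\frac1{168}+3q+\cdots$ and
\begin{align*}
14w&=1+42q+210q^2+\cdots,& x&=q^{3/7}(1+15q+\cdots),\\
y&=q^{6/7}(5+21q+\cdots),& z&=q^{5/7}(3+21q+\cdots).
\end{align*}
So $E=3q+\cdots$ and $m=15q^2+393q^3+\cdots$. Like $w$, the form
$\phi=\eta(7\tau)^7/\eta(\tau)=q^2+\cdots$ has weight $3$ and quadratic
character on $\Gamma_0(7)$, and it vanishes only at $k=\infty$. Therefore
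$w/\phi$, $E/\phi^2$ and $m/\phi^3$ are polynomials in $k$. The expansions give
\[
w/\phi=\tfrac72(k^2+7k+7),\quad E/\phi^2=3(7k)^3+\cdots,\quad
m/\phi^3=15(7k)^4+588(7k)^3+\cdots,
\]
where the omitted terms have degree at most $2$. By
\cite[Proposition 6.6]{BG}, the transformation $\tau\mapsto-1/\tau$ takes $w$
to $(w+x+y+z)/\sqrt{-7}$, and takes each of $x,y,z$ to $2w/\sqrt{-7}$ plus a
linear form in $x,y,z$. It fixes $E_2$. Hence at the cusp $k=0$ the functions
$x/w$, $y/w$, $z/w$ are $2+O(k^3)$, and both $E/w^2$ and $m/w^3$ are
$8+O(k^3)$. This determines the omitted terms.
\end{proof}

Normalize $w=1$. For $|k|>|7|^{1/2}$, Lemma \ref{formulas} reads
\begin{equation}\label{eq:large}
m=840k^{-2}(1+o_1),\qquad E=28k^{-2}(3k+18+o_2)(1+o_3),
\end{equation}
where the $o_i$ are integral power series in $7/k$ and $7/k^2$ without constant
term.

\begin{corollary}\label{sheets}
With $w=1$, the following hold on $\Delta$.
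\begin{enumerate}
\item If $|E_0|<1$, there are two distinct values of $k$ with $E=E_0$ and
$|m|=1$.
\item If $|7|^3<|m_0|<1$, there are two distinct values of $k$ with $m=m_0$,
$|k|>|7|^{1/2}$ and $|E|<|m_0|^{2/3}$.
\item If $|E_0|=|7|^2$, there is a value of $k$ with $E=E_0$ and $|m|=|7|^3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $k=\sqrt7\,\kappa$. Then $E$ and $m$ reduce to
$(2\kappa^2+1)/(\kappa^2+1)^2$ and $(\kappa^4+3\kappa^2+1)/(\kappa^2+1)^3$. The
first function has simple zeros at $\kappa=\pm\sqrt3$, where the second equals
$5$, so Hensel's lemma gives (1). Applied to \eqref{eq:large}, it gives two
solutions of $m=m_0$ with $|k|^2=|7/m_0|$. They satisfy
$|E|\le\max(|m_0|,|7m_0|^{1/2})$, whence (2). It also gives a solution of
$E=E_0$ with $|k|=|7|^{-1}$ in (3).
\end{proof}

\section{Six singular points away from the diagonal}\label{s:six}

We use the $C_3$-invariant quadrics
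\begin{equation}\label{eq:Q}
Q=784\lambda w^2+196\mu wS_1+7\nu S_1^2+7\rho S_2,\qquad
(\lambda,\mu,\nu,\rho)\equiv(5,3,5,0),
\end{equation}
with $\lambda,\mu,\nu,\rho\in\ZZ_7$, and we write $W$ for the octic $E=Q$. Set
\[
w=1,\qquad (x,y,z)=28\,(x',y',z'),\qquad E=28^2E',\qquad P'=P/(4\cdot28^6).
\]
In this section $S_i$, $m$, $I_j$ and $T$ are evaluated at $(x',y',z')$. The
polynomial $P'$ has coefficients in $\ZZ_7$, and
\begin{equation}\label{eq:Pprime}
P'\equiv-E'^3+4E'(m+I_4)+3I_5+I_6+2m^2 .
\end{equation}
The equation $E=Q$ becomes $E'=\lambda+7Q'$, where
$Q'=\mu S_1+\nu S_1^2+\rho S_2$.

Put $y'=x'^2Y$ and $z'=x'^4Z$. Since $P'$ is $\boldsymbol\mu_7$-invariant, it is
a polynomial $\Pi(T,Y,Z,E')$, and
\begin{equation}\label{eq:Pi}
\begin{aligned}
\Pi(T,Y,Z,5)\equiv{}&1+T(Y+3Y^2-Y^3-Z-YZ)\\
&+T^2(2Y^2Z^2+3Y^3Z^2+3Z^3-YZ^3+Y^5Z)+T^3Z^5 .
\end{aligned}
\end{equation}
At $(T,Y,Z,E')=(1,-1,1,5)$ we find
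\begin{equation}\label{eq:values}
\Pi\equiv\Pi_Y\equiv\Pi_Z\equiv0,\quad\Pi_T\equiv3,\quad\Pi_{E'}\equiv1,\quad
\begin{pmatrix}\Pi_{YY}&\Pi_{YZ}\\ \Pi_{YZ}&\Pi_{ZZ}\end{pmatrix}\equiv
\begin{pmatrix}6&4\\4&0\end{pmatrix}.
\end{equation}
As $T-1\equiv(x'-1)^7$, the reduction of $W$ in these coordinates has a
singularity of type $A_6$ at $(1,-1,1)$.

\begin{proposition}\label{six}
The parameters in \eqref{eq:Q} can be chosen so that $W$ has exactly two
singular points with $(x',y',z')\equiv(1,-1,1)$, both of type $A_2$. The same
then holds for the two other cyclic permutations of $(1,-1,1)$.
\end{proposition}

\begin{proof}
We first reduce to one variable. Regard the parameters as indeterminates, let
$R=\ZZ_7[[\lambda-5,\mu-3,\nu-5,\rho]]$, and put $x'=1+t$. The equation of $W$
is
\[
F(t,Y,Z)=\Pi\bigl((1+t)^7,Y,Z,\lambda+7Q'\bigr)=0 .
\]
By \eqref{eq:values}, the equations $F_Y=F_Z=0$ have a unique solution
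$Y(t),Z(t)\in R[[t]]$ near $(-1,1)$. Let $g(t)=F(t,Y(t),Z(t))$. For given
values of the parameters, the singular points in question correspond to the
multiple roots $t\in\mm$ of $g$, and a root of multiplicity $3$ gives a point
of type $A_2$.

Modulo $7$, the series $Y(t)$, $Z(t)$ and $g(t)$ involve only $\lambda-5$ and
$t^7$, and
\begin{equation}\label{eq:g}
g\equiv(\lambda-5)+3t^7\quad\text{modulo }(7)+(\lambda-5,t^7)^2 .
\end{equation}
In the coordinates $t,Y,Z$ we have $D=(1+t)\partial_t$. Hence
$(1+t)\,dg/dt=7\psi$, where $\psi\in R[[t]]$ is the value of
$T\Pi_T+\Pi_{E'}DQ'$. Modulo $(7,\lambda-5,t^7)$ it equals
$3+\mu\psi_1+\nu\psi_2+\rho\psi_3$, where $\psi_1,\psi_2,\psi_3$ are the values
of $DS_1$, $D(S_1^2)$, $DS_2$ at $(x',-x'^2,x'^4)$. Explicitly,
\begin{align*}
\psi_1&\equiv3+6t+t^2+2t^3+4t^4+\cdots,\\
\psi_2&\equiv6+2t+5t^2+3t^3+0t^4+\cdots,\\
\psi_3&\equiv3+t+0t^2+4t^3+5t^4+\cdots .
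\end{align*}
The construction rests on the two congruences
\begin{equation}\label{eq:key}
3+3\psi_1+5\psi_2\equiv5t^4+\cdots,\qquad
\det\begin{pmatrix}3&6&1\\6&2&5\\3&1&0\end{pmatrix}\equiv5 .
\end{equation}

Introduce two more indeterminates $t_0,\delta$, and let
$\chi=(t-t_0)^2-\delta$. Weierstrass division over $R[[t_0,\delta]]$ gives
\[
\psi\equiv\sum_{i=0}^3a_i(t-t_0)^i \pmod{\chi^2},\qquad
g\equiv\sum_{i=0}^5b_i(t-t_0)^i \pmod{\chi^3}.
\]
By \eqref{eq:g} and \eqref{eq:key}, the constant terms of the $a_i$ and $b_i$
are divisible by $7$. We compute their linear parts modulo $7$ in the six
variables $\lambda-5,\mu-3,\nu-5,\rho,t_0,\delta$. The remainder of $(t-t_0)^7$
modulo $\chi^3$ is $3\delta(t-t_0)^5+O(\delta^2)$. So by \eqref{eq:g} the linear
parts of $b_0$ and $b_5$ are $\lambda-5$ and $2\delta$. Up to multiples of these
two, the linear part of $a_i$ is the coefficient of $t^i$ in
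\[
(\mu-3)\psi_1+(\nu-5)\psi_2+\rho\psi_3+20\,t_0t^3 .
\]
By \eqref{eq:key}, the Jacobian of $(a_0,a_1,a_2,a_3,b_0,b_5)$ is thus a unit.
Hensel's lemma gives a common zero of these six series at which all six
variables lie in $7\ZZ_7$. We specialize to it.

Now $\chi^2$ divides $dg/dt$, so it divides the derivative of
$\sum b_i(t-t_0)^i$. That derivative has degree at most $3$ because $b_5=0$,
and therefore vanishes. As $b_0=0$, we conclude that $\chi^3$ divides $g$. By
\eqref{eq:key}, $\psi$ is $\chi^2$ times a unit. If $\delta$ were zero, then
$dg/dt$ would vanish at $t_0$ to order exactly $4$, while $g$ would vanish to
order at least $6$. So $\delta\neq0$. Hence $t_0\pm\sqrt\delta$ are roots of $g$
of multiplicity exactly $3$, and $g$ has no other multiple root in $\mm$. The
last assertion follows from the $C_3$-symmetry.
\end{proof}

From now on $Q$ and $W$ are as in Proposition \ref{six}.

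\section{Three reductions modulo $7$}\label{s:reductions}

The reduction of $W$ depends on the size of $(x,y,z)$ relative to $w$, and
three cases occur. In this section the ground field is $\Fbar$. A function has
a singularity of type $A_n$ if it is $\xi_1\xi_2-t^{n+1}$ in suitable formal
coordinates. Note that the map $(x,y,z)\mapsto(\alpha,\beta,\gamma)$ is now
bijective on points with $m\ne0$, and that $d\log T$ spans the kernel of the
pullback on covectors.

\begin{lemma}\label{sextic}
Let $f=1-m-I_4+3I_5+I_6+2m^2$, the reduction \eqref{eq:Pprime} at $E'=5$. Every
singular point of the affine surface $f=0$ is a cyclic permutation of
$(1,-1,1)$ or of $(6,2,5)$. As a function on the quotient, $f$ has a
singularity of type $A_2$ at $(6,2,5)$.
\end{lemma}

\begin{proof}
Suppose first that $z=0$ at a singular point. Then $xy\neq0$, since otherwise
$f=1$. By \eqref{eq:Pi},
\[
Y^2=2Y-2,\qquad TY^5=1+Y,\qquad 1+T(Y+3Y^2-Y^3)=0 .
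\]
The last two equations give $Y^4+(1+Y)(1+3Y-Y^2)=0$, which the first reduces to
$Y=4$. But $4$ does not satisfy the first equation. By symmetry, $m\ne0$ at
every singular point.

Let $\Phi=f/m=1/m-1-a+3b+c+2m$, and put
\[
n=1/m,\qquad j=a+1,\qquad r=uv,\qquad U=u^3 .
\]
At a singular point $\Phi=\theta_0\Phi=\theta_1\Phi=0$. The first two equations
say that $c+2m=4+3a+b$ and $n=4+5a+3b$. By \eqref{eq:fourier}, this means
\[
r=j^2+3j-n,\qquad U=j^3-j^2+3j-1+(j+1)n .
\]
The third equation is then $uH=jv^2$, where $H=j^2+3-3n$. Hence $UH=jr^2$ and
$rH=jv^3$. Substitute the latter into $j(1-nm)=0$, using \eqref{eq:fourier} for
$m$. With $L=n^2+jn-j^2-n$, the two relations become
\[
(j-1)L+3j+n-1=0,\qquad nL=2j .
\]
Eliminating $L$ gives $(n+j-1)(n+2j)=0$. For $n=1-j$ the equation $nL=2j$ is
$j(j-2)(j+1)=0$, and for $n=-2j$ it is $j(j+1)^2=0$. The value $j=0$ is
impossible, as it gives either $n=0$, or $U=0$ and $r=-1$. So $(j,n)$ is
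$(2,-1)$ or $(-1,2)$, and $(a,r,U)$ is $(1,4,6)$ or $(5,3,1)$. These are the
$C_3$-orbits of $(1,-1,1)$ and $(6,2,5)$.

At the second point, $a_1=a-5$, $r_1=r-3$ and $U_1=U-1$ are local coordinates
on the quotient, and
\[
\Phi=(3ar-a^3-U-r^3/U)^{-1}-1-a+a^2+2a^3-(a+1)r-U .
\]
The expansion of $\Phi$ begins with $(a_1+2r_1)(2a_1-r_1+5U_1)$. On the kernel
$(a_1,r_1,U_1)=(t,3t,3t)$ of this quadratic form we have $\Phi=5t^3+\cdots$.
\end{proof}

\begin{lemma}\label{cone}
The plane sextic $I_6+2m^2=0$ is smooth away from $(1:4:2)$, which is the point
$a=u=0$. The function
\[
G(a,u,E)=\frac{E^3}{1+a^3+u^3-3au}+4Ea+2a^3-u^3-au
\]
has a singularity of type $A_5$ at the origin.
\end{lemma}

\begin{proof}
The sextic meets $m=0$ only at the coordinate points, where it is smooth. At a
singular point with $m\neq0$, both $c+2m=2a^3-u^3-auv$ and
$\theta_1(c+2m)=5a^2u+3u^2v-av^2$ vanish. If $a=0$, then $u=0$. If $a=1$, then
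$uv=2-u^3$ and $u^2\theta_1(c+2m)=3(u^3-1)^2$. This forces $u^3=uv=v^3=1$, so
$m=0$, a contradiction.

The Hessian of $G$ with respect to $(a,u)$ is nondegenerate. The equations
$G_a=G_u=0$ give $u=4E+O(E^4)$ and $a=E^2+O(E^5)$, and there
$G=-E^6+\cdots$.
\end{proof}

For the last reduction, write $P=P_0+P_1E+\cdots$. In characteristic $7$,
\begin{gather*}
P_0=H_6w^2-H_7w+H_8,\qquad P_1=2w^2I_4+3wI_5+I_6+m^2,\\
H_6=4(I_6+2m^2),\qquad H_7=2I_7+mI_4,\qquad H_8=2(I_4^2-mI_5).
\end{gather*}

\begin{lemma}\label{octic}
Consider a singular point of $P_0=0$, other than $(1:0:0:0)$, at which
$\theta_2P_0$ is a scalar multiple of $P_1$. Then it belongs to the $C_3$-orbit
\begin{equation}\label{eq:points}
(2t:1+t+5t^2:2+t+6t^2:4+t+3t^2),\qquad t^3=5 .
\end{equation}
At these three points $wm\ne0$. Regard $P$ as a function of
$\alpha,\beta,\gamma,E$ in the chart $w=1$. At each of these points, with $E=0$,
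the function $P$ is singular, its restriction $P_0$ has type $A_5$, and
$d\log T$ lies in the image of the Hessian of $P$.
\end{lemma}

\begin{proof}
Let $N=S_1^2-S_2$. The identity
$\sum x^7y^7=I_4^2I_6-mI_4I_7-mI_5I_6-2m^3I_5$ gives
$H_7^2-4H_6H_8=4N^7$, that is,
\begin{equation}\label{eq:square}
4H_6P_0=(\partial_wP_0)^2-4N^7 .
\end{equation}
So our point lies over the conic $N=0$. This conic is parametrized by
\[
(x,y,z)=(1+t+5t^2,\ 2+t+6t^2,\ 4+t+3t^2),
\]
and on it, with $\ell=t^3$,
\begin{gather*}
m=1-\ell^2,\qquad I_4=t(4+5\ell),\qquad I_5=t^2(5+6\ell+4\ell^2),\\
I_6=6+\ell+6\ell^2+5\ell^4,\qquad I_7=3t^7,\\
H_6=(\ell-5)^2,\qquad H_7=2t(\ell-3)(\ell-5)^2,\qquad DN=5(\ell-5).
\end{gather*}
The value $t=\infty$ gives $a=u=0$. There \eqref{eq:fourier} shows that
$\theta_1(P_0/m)=3mv^2\ne0$ for every $w$, so no singular point lies over it.

By \eqref{eq:square}, the curve $w=t(\ell-3)$ over the conic lies in the
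singular locus, and it contains every singular point with $\ell\neq5$.
Substitution shows that $P_1$ vanishes on this curve. Applying $\theta_2$ to
\eqref{eq:square}, we get $H_6\,\theta_2P_0=-(DN)^7$ on it. Our hypothesis
therefore forces $\ell=5$.

Fix a point of the conic with $\ell=5$. There $m\ne0$, and we use the chart
$\alpha=1$. By Lemma \ref{cone} we have $dH_6\ne0$, and the conic has contact of
order exactly $2$ with $H_6=0$. So the plane has formal coordinates
$(\xi,H_6)$ with $N=\xi^2-\varepsilon H_6$, where $\varepsilon$ is a unit. Put
$\Xi=2\xi^7$. Since $DH_6=0$ and $Dx\neq0$, the functions $x$ and $H_6$ are also
local coordinates. Hence $(\Xi,H_6)$ are coordinates on the quotient of the
plane, and $d\Xi$ is a nonzero multiple of $d\log T$ at our point. Now
\[
(H_7-\Xi)(H_7+\Xi)=4H_6(H_8-\varepsilon^7H_6^6).
\]
After changing the sign of $\xi$ if necessary, we can write $H_7-\Xi=2H_6w_0$
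for a power series $w_0$ in $\Xi$ and $H_6$. Then
\[
P_0=(w-w_0)\bigl(H_6(w-w_0)-\Xi\bigr)+\varepsilon^7H_6^6 .
\]
On the line over our point, $dP_0$ pulls back to $(w-w_0)^2dH_6$. So this line
contains exactly one singular point, which must be $w=t(\ell-3)=2t$. The
formula shows that on the quotient it has type $A_5$. Finally, both $P_1$ and
$\partial_wP_1=4wI_4+3I_5$ vanish there. So $P$ is singular there, and its
Hessian takes $\partial_w$ to $-d\Xi$. Passing to the chart $w=1$ multiplies $P$
by a unit and $T$ by a seventh power, which affects none of these statements.
\end{proof}

\section{Location of the singular points}\label{s:location}

We return to $\Qbar$. For a point of $\XG$, put
$\epsilon=\max(|x|,|y|,|z|)/|w|\in[0,\infty]$.

\begin{definition}
A point of $\XG$ with $w=1$ lies in
\begin{itemize}
\item \emph{region I} if $|E|<1$ and $(1:x:y:z)$ reduces to one of the points
\eqref{eq:points};
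\item \emph{region II} if $|7|<\epsilon<1$, $|E|<\epsilon^2$, and $(x:y:z)$
reduces to $(1:4:2)$;
\item \emph{region III} if $E'\equiv5$ and $(x',y',z')$ reduces to a cyclic
permutation of $(6,2,5)$;
\item \emph{region IV} if $E'\equiv5$ and $(x',y',z')$ reduces to a cyclic
permutation of $(1,-1,1)$.
\end{itemize}
\end{definition}

In regions I, II and III the value of $|m|$ is $1$, $\epsilon^3$ and $|7|^3$
respectively. In region IV the threefold is smooth, by \eqref{eq:values}.

\begin{proposition}\label{location}
Every singular point of $W$ lies in one of these four regions. The points of
$\Delta$ given by parts (1), (2), (3) of Corollary \ref{sheets} lie in regions
I, II, III respectively.
\end{proposition}

\begin{proof}
All the points in question satisfy
\begin{equation}\label{eq:critical}
P=0,\qquad dP=P_E\,d(E-Q).
\end{equation}
They also satisfy $|E|<\max(|x|,|y|,|z|)^2$ if $\epsilon>|7|$, and $E'\equiv5$
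if $\epsilon\le|7|$. For points of $W$ this follows from \eqref{eq:Q}, and for
those of Corollary \ref{sheets} it follows from $|m|\le\epsilon^3$.

If $\epsilon\ge1$, normalize $\max(|x|,|y|,|z|)=1$. As $Q/7$ is integral,
\eqref{eq:critical} shows that the point reduces to a singular point of
$P_0=0$, and that $\theta_2P=-P_E\,D(Q/7)$. By Lemma \ref{octic} it lies in
region I.

If $|7|<\epsilon<1$, put $w=1$, choose $\varpi$ with $|\varpi|=\epsilon$, and
use the variables $(x,y,z)/\varpi$ and $E/\varpi^2$. Then $P/\varpi^6$ is
integral with reduction $-4E^3+16EI_4+4(I_6+2m^2)$, and the coefficients of
$Q/\varpi^2$ lie in $\mm$. So $(x:y:z)$ reduces to a singular point of
$I_6+2m^2=0$. By Lemma \ref{cone} the point lies in region II.

If $\epsilon\le|7|$, then $(x',y',z')$ reduces to a singular point of $f=0$. By
Lemma \ref{sextic} the point lies in region III or IV.

A point of $\Delta$ cannot lie in region IV, and the other three regions are
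distinguished by $|m|$.
\end{proof}

\section{Local equations along the diagonal}\label{s:local}

In regions I--III we have $wm\neq0$, so the map to the quotient is \'etale
there. We cover the images of these regions by open unit polydiscs of dimension
four, which we call \emph{cells}. On each cell we specify an integral equation
$F$ of the threefold and a distinguished coordinate $s$.

For region I there are three cells. Their coordinates are translates of
$\alpha,\beta,\gamma$ together with $s=E$, and $F=P$. For region III there are
likewise three cells, built from $x',y',z'$, with $s=E'-5$ and $F=P'$.

For region II, choose $v_0$ with $|7|<|v_0|<1$. The cell has coordinates
\[
\tilde a=a/v,\qquad\tilde u=u/v,\qquad\tilde E=E/v^2,\qquad v/v_0-1,
\]
and on it $\epsilon=|v_0|$. By \eqref{eq:fourier} we may, and do, replace the
last coordinate by $s=-m/v_0^3-1$. We take $F=P/(4mv^3)$. By \eqref{eq:P} and
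\eqref{eq:fourier},
\begin{equation}\label{eq:error}
\text{the coefficients of }F-G(\tilde a,\tilde u,\tilde E)
\text{ have absolute value at most }\max(\epsilon,|7|/\epsilon).
\end{equation}

The group $C_3$ permutes transitively the three cells of region I, the three
cells of region III, and the three cells of region II with a given $v_0^3$. Put
$n=2$ in regions I and II, and $n=1$ in region III.

\begin{lemma}\label{normalform}
Each cell has integral coordinates $(\xi_1,\xi_2,t,s)$ in which $F$ is a unit
times
\[
\xi_1\xi_2-h^3,\qquad h=\prod_{i=1}^n\bigl(t-t_i(s)\bigr).
\]
Here the $t_i$ are integral power series that take distinct values in $\mm$ at
each $s\in\mm$. The image of $\Delta$ in the cell is $\xi_1=\xi_2=h=0$, and all
its points come from Corollary \ref{sheets}.
\end{lemma}

\begin{proof}
By Lemmas \ref{sextic}--\ref{octic}, the reduction of $F|_{s=0}$ has type
$A_{3n-1}$. The Morse lemma with parameters and Weierstrass preparation
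therefore write $F$ as a unit times $\xi_1\xi_2-\varphi(t,s)$, where $\varphi$
is a distinguished polynomial of degree $3n$ in $t$.

Fix $s\in\mm$. Distinct values of $k$ give distinct $B$-orbits on $\Delta$. So
by Corollary \ref{sheets}, Proposition \ref{location} and the action of $C_3$,
the cell contains $n$ distinct points of $\Delta/\boldsymbol\mu_7$ with this
value of $s$. At any point of $\Delta$ the threefold is singular with Hessian
of rank $2$, by Lemma \ref{diag}. Hence at such a point $\xi_1=\xi_2=0$, and $t$
is a root of $\varphi(\cdot,s)$ of multiplicity at least $3$. It follows that
$\varphi(\cdot,s)$ is the cube of a polynomial with $n$ distinct roots, and that
there are no further points of $\Delta$.

Let $h$ be the unique monic polynomial of degree $n$ in $t$ with
$\deg_t(\varphi-h^3)<2n$. It is integral because $3$ is a unit, and we have
just seen that $\varphi=h^3$ for every $s\in\mm$. If $n=2$, the discriminant of
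$h$ is an integral power series in $s$ with no zero in $\mm$. It is thus a
constant times a unit, and so it is the square of an integral power series.
This gives the $t_i$.
\end{proof}

Now fix a singular point of $W$ in region I, II or III. Let $\omega$ be the
differential at this point of
\[
E-Q,\qquad (E-Q)/v^2,\qquad\text{or}\qquad E'-\lambda-7Q'
\]
respectively, viewed as a covector on the cell. By \eqref{eq:d7g} it is
integral, and its reduction is
\begin{equation}\label{eq:omega}
\bar\omega=\begin{cases}
ds-D(Q/7)\,d\log T&\text{in region I},\\
d\tilde E&\text{in region II},\\
ds&\text{in region III}.
\end{cases}
\end{equation}
Indeed, in region II the function $Q/v_0^2$ is a constant in $\mm$ plus $7$
times an integral polynomial in $(x,y,z)/v_0$ with reduction $5S_1^2$, and $S_1$
vanishes at $(1,4,2)$. In region III we have $DQ'\equiv(3+10S_1)DS_1\equiv0$,
because $S_1\equiv6$.

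Let $\Lambda$ be the span of the reductions of $d\xi_1$ and $d\xi_2$. It is the
image of the Hessian of the reduction of $F$.

\begin{proposition}\label{ondiag}
Every singular point of $W$ in regions I--III lies on $\Delta$.
\end{proposition}

\begin{proof}
We first check that $\bar\omega\notin\Lambda$. Clearly $ds\notin\Lambda$. This
settles region III, and also region I, where $d\log T\in\Lambda$ by Lemma
\ref{octic}. In region II the quadratic part of $G$ is
$\tilde a(4\tilde E-\tilde u)$, so $d\tilde E\notin\Lambda$.

Since the point is singular on $W$, the covector
$\xi_2\,d\xi_1+\xi_1\,d\xi_2-3h^2dh$ is a multiple of $\omega$. Suppose that
$(\xi_1,\xi_2)\ne(0,0)$. From $\xi_1\xi_2=h^3$ and $|h|<1$ we get
$\max(|\xi_1|,|\xi_2|)>|h|^2$. Dividing the covector by the larger of
$\xi_1,\xi_2$ and reducing, we find $\bar\omega\in\Lambda$, a contradiction. So
$\xi_1=\xi_2=h=0$, and Lemma \ref{normalform} applies.
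\end{proof}

\begin{proposition}\label{transversal}
At each of these points the restriction of $E-Q$ to $\Delta$ has a simple zero.
\end{proposition}

\begin{proof}
Let $\tv$ be the tangent vector to $\Delta$ with $ds(\tv)=1$. By Lemma
\ref{normalform} it is integral, and it is annihilated by $d\xi_1$ and $d\xi_2$.
We must show that $\omega(\tv)\ne0$. In regions I and III, \eqref{eq:omega} and
Lemma \ref{octic} give $\omega(\tv)\equiv1$.

In region II the point comes from Corollary \ref{sheets}(2), so
\eqref{eq:large} applies and $\epsilon^3=|7/k^2|$. We have
$|E|=|Q|\le\max(|7|^2,|7|\epsilon^2)$. If $|k|>1$, then \eqref{eq:large} gives
$|E|=|7|^{1/2}\epsilon^{3/2}$, which is too large. If $|k|\le1$ and
$k\not\equiv1$, it gives $|E|=\epsilon^3\ge|7|$, which is again too large.
Therefore
\[
k\equiv1,\qquad\epsilon=|7|^{1/3},\qquad|\tilde E|\le|7| .
\]
At such a point \eqref{eq:large} gives $|dE/dk|=|7|$ and $|d\log m/dk|=1$. So
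$|dE(\tv)|=|7|$, and hence $|d\tilde E(\tv)|=\epsilon$.

Next we differentiate the equations $F_{\tilde a}=F_{\tilde u}=0$ along
$\Delta$. By \eqref{eq:error}, the coefficients of $F_s$ have absolute value at
most $\epsilon$, and the Hessian of $F$ with respect to $(\tilde a,\tilde u)$
has unit determinant. It follows that $|d\tilde a(\tv)|\le\epsilon$ and
$|d\tilde u(\tv)|\le\epsilon$.

Finally, write $d(Q/v^2)$ in the basis $d\tilde a$, $d\tilde u$, $d\log v$. The
first two coefficients lie in $\mm$, by \eqref{eq:omega}. The third is
$\theta_0(Q/v^2)$, which has absolute value at most $|7|$. Thus
$|d(Q/v^2)(\tv)|<\epsilon$, and $|\omega(\tv)|=\epsilon\neq0$.
\end{proof}

\section{An octic with $90$ singularities of type $A_2$}\label{s:octic}

\begin{theorem}\label{main}
There are $\lambda,\mu,\nu,\rho\in\ZZ_7$, congruent to $5,3,5,0$ modulo $7$,
such that the octic
\[
W:\quad P\bigl(w,x,y,z,\ 784\lambda w^2+196\mu wS_1+7\nu S_1^2+7\rho S_2\bigr)=0
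\]
in $\PP^3$ over $\Qbar\simeq\CC$ has exactly $90$ singular points, all of type
$A_2$. In particular, $\mu_{A_2}(8)\ge90$.
\end{theorem}

\begin{proof}
Take the parameters of Proposition \ref{six}. Then $W$ has exactly six singular
points in region IV. They are of type $A_2$, and they do not lie on $\Delta$. By
Propositions \ref{location} and \ref{ondiag}, all other singular points of $W$
lie on $\Delta$. Conversely, every point of $W\cap\Delta$ is singular on $W$,
because it is singular on $\XG$. By Proposition \ref{transversal} and Lemma
\ref{diag}, each of them has type $A_2$.

It remains to count these points. The restriction of $E-Q$ to the diagonal is a
modular form of weight $6$ for $\Gamma(7)$. It vanishes at no cusp: at the
points listed in Lemma \ref{formulas}, its value is either $-784\lambda$ or a
$7$-adic unit. So it has $6\cdot168/12=84$ zeros on
$\Gamma(7)\backslash\HH=\Delta$, and they are simple by Proposition
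\ref{transversal}. The total is $84+6=90$.
\end{proof}

\begin{remark}
We have not determined $\mu_{A_2}(8)$, and the values from $91$ to $98$ remain
open. A singularity of type $A_2$ is expected to impose two conditions. The ten
parameters of the family $E=Q$ thus suggest five singular points beyond the
$84$ on the diagonal. The sixth comes from the symmetry, since the four
$C_3$-invariant parameters suffice for two orbits of three points. This
exhausts the parameters, although it does not prove that $90$ is the maximum in
the family.
\end{remark}

\end{document}
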